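\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\mathbf d}
\newcommand{\dd}{\mathrm d}
\newcommand{\kb}{\overline{\kappa}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\title[Optimal bounds for powers of the Cartier operator]{Optimal bounds for powers of the Cartier operator on Artin-Schreier covers}
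\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $n$-th $a$-number of a curve in characteristic $p$ is the dimension of the kernel of the $n$-th power of the Cartier operator on its regular differentials. Groen bounded this number for Artin-Schreier covers in terms of the ramification breaks. We replace his lower bound by the optimal one, for all $p$, all $n$ and all breaks. The new bound is attained over every ordinary base curve, for all $n$ at once, and over an arbitrary base curve when the ramification is large. We also show that Groen's upper bound is attained for every collection of breaks.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. Curves are projective and connected, and they are smooth unless we call them nodal. Let $\pi:Y\to X$ be an \emph{Artin-Schreier cover}, that is, a Galois cover of curves with group $\Z/p\Z$. We assume that its branch locus $S$ consists of $r\geq 1$ points. The ramification break $d_Q$ at $Q\in S$ is a positive integer prime to $p$, and we write $\bd$ for the $r$-tuple of breaks.

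The Riemann-Hurwitz and Deuring-Shafarevich formulas compute the genus $g_Y$ and the $p$-rank $s_Y$ from $X$ and $\bd$. Together they give
\begin{equation}\label{eqgs}
g_Y-s_Y=p(g_X-s_X)+\sum_{Q\in S}\frac{(p-1)(d_Q-1)}{2}.
\end{equation}
If $V_Y$ denotes the Cartier operator, then \eqref{eqgs} is the value for large $n$ of the \emph{$n$-th $a$-number}
$$a_Y^n:=\dim\ker\left(V_Y^n: H^0(Y,\Om_Y^1)\to H^0(Y,\Om_Y^1)\right).$$
For small $n$ this number is not determined by $X$ and $\bd$. Booher and Cais \cite{BC} bounded it for $n=1$, and Groen \cite[Theorem 1.2 and \S 6.5]{Groen} did so for all $n$.

\begin{theorem}[Groen]\label{thmGroen}
Let $U^n(d)$ be the $n$-th $a$-number of the curve $y^p-y=t^d$. For each $0\leq j\leq p-1$,
$$\sum_{Q\in S}\sum_{i=j}^{p-1}\left(\left\lfloor\frac{id_Q}{p}\right\rfloor-\left\lfloor\frac{id_Q}{p}-\Big(1-\frac1{p^n}\Big)\frac{jd_Q}{p}\right\rfloor\right)\leq a_Y^n\leq pa_X^n+\sum_{Q\in S}U^n(d_Q).$$
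\end{theorem}

Groen also gives an explicit formula for $U^n(d)$, and shows that the two bounds agree when $p=2$ and $X$ is ordinary. In that case the whole Ekedahl-Oort type of $Y$ is now known \cite{BGK}. For $n=1$ and $X$ ordinary, Cais and Ulmer \cite{CU} proved that the lower bound is sharp, following partial results in \cite{AMB,Shi}. For covers of $\PP^1$ with one branch point, the work of Booher, Cais, Kramer-Miller and Upton on $\Z_p$-towers \cite{BCKU} gives every $a_Y^n$ when $d\mid p-1$. For general $d$ their formula has an error term depending on $p$, $d$ and $n$.

For $n\geq2$ and $p$ odd, the lower bound of Theorem~\ref{thmGroen} can be far from the truth. For large $p$ and $d_Q$ it never exceeds about half of \eqref{eqgs}. In this paper we find the optimal lower bound. Given non-negative integers $e_1,\ldots,e_{p-1}$, put
\begin{equation}\label{eqxi}
\xi_0:=0,\qquad \xi_i:=\frac{1}{p^{e_i}}\left(\xi_{i-1}+\frac1p\right)\quad(1\leq i\leq p-1),
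\end{equation}
and define
\begin{equation}\label{eqL}
L^n(\bd):=\max_{e_1+\cdots+e_{p-1}=n}\ \sum_{Q\in S}\sum_{i=1}^{p-1}\left(\left\lfloor\frac{id_Q}{p}\right\rfloor-\lfloor \xi_i d_Q\rfloor\right).
\end{equation}

\begin{theorem}[Theorems~\ref{thmlower} and~\ref{thmsharp}]\label{thmmain}
Let $X$ be a curve and let $\bd$ be an $r$-tuple of positive integers prime to $p$.
\begin{enumerate}
\item[(i)] Every Artin-Schreier cover $Y\to X$ with breaks $\bd$ satisfies $a_Y^n\geq L^n(\bd)$ for all $n$.
\item[(ii)] If $X$ is ordinary, then some such cover satisfies $a_Y^n=L^n(\bd)$ for all $n$.
\item[(iii)] If $X$ is arbitrary and $\sum_Q d_Q\geq p^{n+1}(r+6g_X)$, then some such cover satisfies $a_Y^m=L^m(\bd)$ for all $m\leq n$.
\end{enumerate}
\end{theorem}

The lower bound of Theorem~\ref{thmGroen} is the term of \eqref{eqL} in which $e_j=n$ and all other $e_i$ vanish. Part (iii) appears to be new even for $n=1$. It needs some hypothesis on $\bd$, since $a_Y^n\geq a_X^n$ while $L^n(1,\ldots,1)=0$. For non-ordinary $X$ and small breaks we do not find the exact minimum of $a_Y^n$, but we show that it is at most $L^n(\bd)+pa_X^n$.

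In contrast with \eqref{eqgs}, the optimal bound is not a sum of contributions from the separate branch points; see Example~\ref{egnonadd}. The upper bound of Theorem~\ref{thmGroen} is such a sum, and it cannot be improved in terms of the invariants it involves.

\begin{theorem}[Theorem~\ref{thmupper}]
For every curve $C$ and every $\bd$ there is an Artin-Schreier cover $Y\to X$ with breaks $\bd$ such that, for all $n$,
$$a_X^n=a_C^n\qquad\text{and}\qquad a_Y^n=pa_X^n+\sum_{Q\in S}U^n(d_Q).$$
\end{theorem}

Thus, among covers of ordinary curves with breaks $\bd$, the least value of $a_Y^n$ is exactly $L^n(\bd)$ and the greatest is exactly $\sum_Q U^n(d_Q)$. A refinement of the lower bound also shows that $a_Y^n$ stabilizes after a number of steps that is logarithmic in the breaks.

\begin{corollary}[Corollary~\ref{corstable}]
Suppose that $a_X^\nu=g_X-s_X$ and that $p^\ell\geq d_Q$ for all $Q\in S$. Then $a_Y^n=g_Y-s_Y$ for all $n\geq p\nu+(p-1)\ell$.
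\end{corollary}

\subsection{Structure of this paper}
Section~\ref{sec2} introduces spaces $A(i,\xi)$ of differentials on $Y$ such that $V_Y$ maps $A(i,\xi)$ into $A(i,\xi/p)$. Section~\ref{sec3} studies these spaces for a generic cover. Its main result, Proposition~\ref{propkey}, gives conditions under which this inclusion loses no information about the rank of $V_Y^n$. Section~\ref{sec4} collects what we need about covers of nodal curves. The bounds and their sharpness are proved in Section~\ref{sec5}, and Section~\ref{sec6} contains examples.

\subsection{Main differences with earlier work}
The filtration by the degree in $y$ comes from \cite{BC,Groen}, and for $n=1$ spaces close to our $A(i,\xi)$ occur in \cite{CU}. The gain in the lower bound comes from distributing the $n$ applications of $V_Y$ over all steps of the filtration.

Cais and Ulmer prove sharpness by finding the leading monomial of a determinant. We instead differentiate an element of $\ker V_Y^n$ with respect to the moduli of the cover. This is a form of the tangent space argument for determinantal loci familiar from Brill-Noether theory, and the obstructions that arise are regular quadratic differentials on $X$. To pass from $\PP^1$ to other ordinary curves we deform a nodal cover, an idea taken from \cite{BP,AMB}. Since $L^n$ is not additive, such deformations do not reduce the problem to a single branch point as they do for $n=1$.

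\section{A filtration on differential forms}\label{sec2}

Let $\pi:Y\to X$ be an Artin-Schreier cover over an algebraically closed field. Put $X^\circ:=X\setminus S$ and $Y^\circ:=\pi^{-1}(X^\circ)$. Since $X^\circ$ is affine, $\cO(Y^\circ)=\cO(X^\circ)[y]$ with $y^p-y=f\in\cO(X^\circ)$. Let $\tau$ be the automorphism $y\mapsto y+1$.

For $Q\in S$, let $K_Q$ be the completion of the function field of $X$ at $Q$, and let $K'_Q:=K_Q(y)$. We can choose a uniformizer $t_Q$ of $K_Q$ and an element $y_Q\in y+K_Q$ with
$$y_Q^p-y_Q=t_Q^{-d_Q}.$$
For a differential $\theta$ of $K_Q$ we put $v_Q(\theta):=\ord_Q(\theta)+1$. Then $v_Q(V_X\theta)\geq v_Q(\theta)/p$.

\begin{definition}
Write a function or differential, either rational on $Y$ or defined over $K'_Q$, as $\om=\sum_{s=0}^{p-1}\om_sy^{p-1-s}$ with coefficients $\om_s$ from the base. The \emph{depth} of $\om$ is the least $i$ with $\om_i\neq0$, and this $\om_i$ is its \emph{leading coefficient}. The depth of $0$ is $p$.
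\end{definition}

Depth and leading coefficient do not change if $y$ is replaced by $y_Q$. The exterior derivative does not decrease depth. If $\om$ has depth $i<p-1$, then $(\tau-1)\om$ has depth $i+1$ and leading coefficient $(p-1-i)\om_i$. Substituting $y=y^p-f$ gives
\begin{equation}\label{eqV}
V_Y(\theta y^m)=\sum_{c=0}^m\binom mc V_X\big((-f)^c\theta\big)\,y^{m-c}
\end{equation}
for a differential $\theta$ on the base, and likewise with $y_Q$ and $t_Q^{-d_Q}$ in place of $y$ and $f$. So $V_Y$ preserves the differentials of depth at least $i$, and it acts as $V_X$ on their $i$-th coefficients.

\begin{lemma}\label{lemprim}
Let $\om$ be a differential of depth at least $i$.
\begin{enumerate}
\item[(i)] If $\om\in H^0(Y^\circ,\Om_Y^1)$, then $\om=V_Y\alpha$ for some $\alpha\in H^0(Y^\circ,\Om^1_Y)$ of depth at least $i$.
\item[(ii)] If $\om$ is a differential of $K'_Q$ and $V_Y\om=0$, then $\om=\dd\phi$ for some $\phi\in K'_Q$ of depth at least $i$.
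\end{enumerate}
\end{lemma}

\begin{proof}
We use descending induction on $i$, the case $i=p$ being trivial. For (i), the operator $V_X$ is surjective on $H^0(X^\circ,\Om_X^1)$ because $X^\circ$ is affine. Write $\om_i=V_X\theta$ and subtract $V_Y(\theta y^{p-1-i})$ from $\om$. For (ii), we have $V_X\om_i=0$, so $\om_i=\dd\psi$ with $\psi\in K_Q$. Subtract $\dd(\psi y^{p-1-i})$ from $\om$.
\end{proof}

\begin{definition}
Let $0\leq i\leq p$ and let $\xi\geq0$ be real. For $Q\in S$, define
$$A_Q(i,\xi):=\left\{\sum_{s=i}^{p-1}\om_sy_Q^{p-1-s}\ :\ \om_s\in K_Q\,\dd t_Q,\quad v_Q(\om_s)\geq-d_Q\Big(\xi+\frac{s-i}{p}\Big)\right\}.$$
Let $A(i,\xi)$ be the space of those $\om\in H^0(Y^\circ,\Om_Y^1)$ that lie in $A_Q(i,\xi)$ for all $Q\in S$. Put
\begin{align*}
\rho_n(i,\xi)&:=\dim V_Y^nA(i,\xi), & N(\xi)&:=\sum_{Q\in S}\lfloor \xi d_Q\rfloor,\\
H(\xi)&:=H^0\Big(X,\Om_X^1\Big(\sum_{Q\in S}(\lfloor \xi d_Q\rfloor+1)Q\Big)\Big), & h(\xi)&:=\dim H(\xi).
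\end{align*}
\end{definition}

The spaces $A(i,\xi)$ are stable under $\tau$, and $A(p,\xi)=0$. By Riemann-Roch, $h(\xi)=g_X-1+r+N(\xi)$.

\begin{lemma}\label{lemA}
Let $0\leq i\leq p-1$ and $\xi\geq0$.
\begin{enumerate}
\item[(i)] Taking the $i$-th coefficient gives an exact sequence
$$0\to A(i+1,\xi+1/p)\to A(i,\xi)\to H(\xi)\to0.$$
\item[(ii)] We have $V_YA_Q(i,\xi)=A_Q(i,\xi/p)$. In particular $V_YA(i,\xi)\subseteq A(i,\xi/p)$.
\item[(iii)] We have $a_Y^n=\sum_{s=0}^{p-1}h(s/p)-\rho_n(0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The conditions defining $A(i,\xi)$, including the condition on depth, define a coherent sheaf on $X$. The corresponding sequence of sheaves is exact, as one sees using $y$ on $X^\circ$ and $y_Q$ at $Q$. The quotient sheaf is $\Om^1_X$ twisted by a divisor of positive degree, so its $H^1$ vanishes. By descending induction on $i$, all these sheaves have vanishing $H^1$.

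(ii) Write $t=t_Q$ and $d=d_Q$. By \eqref{eqV}, a term $\om_sy_Q^{p-1-s}\in A_Q(i,\xi)$ contributes to the coefficient of index $s+c$ of its image a differential with
$$v_Q\geq-\frac dp\Big(\xi+\frac{s-i}p+c\Big)\geq-d\Big(\frac\xi p+\frac{s+c-i}{p}\Big).$$
This proves one inclusion. Conversely, consider a term $\beta=\phi\,y_Q^{p-1-i-c}\,\dd t/t\in A_Q(i,\xi/p)$, so that $\ord_Q\phi\geq-d(\xi+c)/p$. Then $\alpha:=\phi^pt^{cd}y_Q^{p-1-i}\,\dd t/t$ lies in $A_Q(i,\xi)$. Since $V_X(t^b\,\dd t/t)=0$ for $p\nmid b$, only one term of \eqref{eqV} survives, and $V_Y\alpha=(-1)^c\binom{p-1-i}{c}\beta$. This scalar is non-zero.

(iii) At the point of $Y$ above $Q$, the orders of $t$, $y_Q$ and $\dd t$ are $p$, $-d$ and $(p-1)(d+1)$. So $\om_sy_Q^{p-1-s}$ has order $pv_Q(\om_s)+sd-1$, and these orders are distinct modulo $p$. Hence $A(0,0)$ consists of the differentials regular on $Y^\circ$ with at most simple poles above $S$. Those killed by $V_Y^n$ are regular, because $\Res(V_Y\om)^p=\Res(\om)$. Finally, $\dim A(0,0)=\sum_s h(s/p)$ by (i).
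\end{proof}

The same residue argument shows that the kernel of $V_X^n$ on $H(0)$ has dimension $a_X^n$.

\section{Powers of the Cartier operator on the generic cover}\label{sec3}

Fix a curve $X$ over $k$ and a tuple $\bd$. We construct a cover for which both the branch points and the uniformizers $t_Q$ are generic.

\subsection{Construction}
Let $x\in k(X)$ be a separating element. Let $k_0$ be the function field of $X^r$, and let $S\subset X(k_0)$ consist of the $r$ points given by the projections. For $Q\in S$ put $q_Q:=x(Q)$, so that $u_Q:=x-q_Q$ is a uniformizer at $Q$. Take indeterminates $c_{Q,j}$ for $Q\in S$ and $j\geq1$. Let $\kappa$ be a separable closure of the field they generate over $k_0$, and put
$$t_Q:=\sum_{j\geq1}c_{Q,j}u_Q^j\in\kappa[\![u_Q]\!].$$
The $q_Q$ and the $c_{Q,j}$ form a separating transcendence basis of $\kappa$ over $k$.

With $X^\circ=X_\kappa\setminus S$ we have
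$$H^1(X_\kappa,\cO)=\bigoplus_{Q\in S}\kappa(\!(u_Q)\!)\Big/\Big(\cO(X^\circ)+\bigoplus_{Q\in S}\kappa[\![u_Q]\!]\Big).$$
The map $\phi\mapsto\phi^p-\phi$ is surjective on this group, because it is given by an \'etale endomorphism of a vector group and $\kappa$ is separably closed. It is also surjective on $\kappa[\![u_Q]\!]$. Hence there are $f\in\cO(X^\circ)$ and $\phi_Q\in\kappa(\!(u_Q)\!)$ with $f=t_Q^{-d_Q}+\phi_Q^p-\phi_Q$ for all $Q\in S$.

We call the cover $Y$ given by $y^p-y=f$ the \emph{generic cover} of $X$ with breaks $\bd$. We apply Section~\ref{sec2} to it over an algebraic closure $\kb$, with these $t_Q$ and with $y_Q=y-\phi_Q$.

\subsection{Differentiating the kernel}
A \emph{regular vector field at $Q$} is an element $\zeta=z\,\dd/\dd t_Q$ with $z\in\kb[\![t_Q]\!]$. For $\om=\psi\,\dd t_Q$ with $\psi\in K'_Q$ we write $\langle\zeta,\om\rangle:=z\psi$.

\begin{lemma}\label{lemdiff}
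Let $Y$ be the generic cover, let $\om\in A(i,\xi)$ satisfy $V_Y^n\om=0$, and let $\zeta_Q$ be a regular vector field at each $Q\in S$. Then there is an $\om'\in H^0(Y^\circ,\Om_Y^1)$ with $V_Y^n\om'=0$ and
$$\om'-\dd\langle\zeta_Q,\om\rangle\in A_Q(i,\xi)\qquad\text{for all }Q\in S.$$
\end{lemma}

\begin{proof}
Let $E=\kappa(Y)$ and let $E_n$ be the compositum $\kappa E^{p^n}$. As $E$ is separable over $\kappa(x)$, it has the basis $1,x,\ldots,x^{p^n-1}$ over $E_n$. The kernel of $V_Y^n$ on rational differentials is
\begin{equation}\label{eqker}
\kb\otimes_\kappa\bigoplus_{j=0}^{p^n-2}E_n\,x^j\,\dd x.
\end{equation}
Thus this kernel is defined over $\kappa$, and so is $A(i,\xi)$. If $\zeta_Q$ vanishes to sufficiently high order, then $\dd\langle\zeta_Q,\om\rangle\in A_Q(i,\xi)$, so we may truncate the $\zeta_Q$. By linearity we may therefore assume that $\om$ and all $\zeta_Q=z_Q\,\dd/\dd t_Q$ are defined over $\kappa$.

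Let $\partial$ be a $k$-derivation of $\kappa$. It extends uniquely to $E$ with $\partial x=0$. It extends compatibly to $\kappa(\!(u_Q)\!)$, continuously and with $\partial u_Q=-\partial q_Q$, and then to $\kappa(\!(u_Q)\!)(y)$. We let it act on differentials by $\partial(\psi\,\dd x):=\partial(\psi)\,\dd x$. It commutes with $\dd/\dd x$, hence with $\dd$. We have
$$\partial t_Q=-\partial(q_Q)\frac{\dd t_Q}{\dd u_Q}+\sum_{j\geq1}\partial(c_{Q,j})u_Q^j.$$
The values $\partial q_Q$ and $\partial c_{Q,j}$ can be prescribed freely, and $\dd t_Q/\dd u_Q$ is a unit. So we can choose $\partial$ with $\partial t_Q=z_Q$ for every $Q$. Put $\om':=\partial\om$.

The derivation $\partial$ kills $k(X)$, so it preserves the sheaves of regular functions and regular differentials on $X_\kappa$. As $\partial y=-\partial f$, it follows that $\om'$ is regular on $Y^\circ$. Since $\partial$ preserves $\kappa$ and kills $E^{p^n}$, it preserves $E_n$. Hence $V_Y^n\om'=0$ by \eqref{eqker}.

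At $Q$, the derivation $\partial_0:=\partial-\zeta_Q$ kills $t_Q$, and therefore also $y_Q$. It thus acts coefficientwise on expansions in the monomials $t_Q^by_Q^m$. Writing $\om=\psi\,\dd t_Q$, we get $\partial_0(\psi)\,\dd t_Q\in A_Q(i,\xi)$, and
\[
\om'=\partial_0(\psi)\,\dd t_Q+z_Q\,\dd\psi+\psi\,\dd z_Q=\partial_0(\psi)\,\dd t_Q+\dd\langle\zeta_Q,\om\rangle.\qedhere
\]
\end{proof}

\subsection{Comparing ranks}
By Lemma~\ref{lemA}(ii), the space $V_Y^nA(i,\xi)$ is contained in $V_Y^{n-1}A(i,\xi/p)$. A single element of the kernel of depth $i$ is enough to control the codimension.

\begin{proposition}\label{propkey}
Let $Y$ be the generic cover, let $0\leq i\leq p-1$ and let $n\geq1$. Suppose that some $\om\in A(i,\xi)$ of depth exactly $i$ satisfies $V_Y^n\om=0$. Put $\Delta:=\rho_{n-1}(i,\xi/p)-\rho_n(i,\xi)$.
\begin{enumerate}
\item[(i)] We have $0\leq\Delta\leq3pg_X$. In particular $\Delta=0$ if $X=\PP^1$.
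\item[(ii)] If $i\geq1$ and $N(\xi)\geq(p-1)r+4pg_X$, then $\Delta=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work over $\kb$. Let $G_Q\subseteq K'_Q$ and $G^\circ\subseteq\cO(Y^\circ)$ be the spaces of functions of depth at least $i$. Let $Z_Q:=\{\phi\in G_Q:\dd\phi\in A_Q(i,\xi)\}$. Let $T_Q\subseteq G_Q$ be spanned by the functions $\langle\zeta,(\tau-1)^a\om\rangle$, where $0\leq a\leq p-1-i$ and $\zeta$ is a regular vector field at $Q$. Define
$$B:=\bigoplus_{Q\in S}G_Q\Big/\Big(G^\circ+\bigoplus_{Q\in S}(Z_Q+T_Q)\Big).$$

\emph{Step 1: $\Delta\leq\dim B$.} Let $\beta\in A(i,\xi/p)$. By Lemmas~\ref{lemprim}(i) and~\ref{lemA}(ii) there are $\alpha^\circ\in H^0(Y^\circ,\Om_Y^1)$ of depth at least $i$ and $\alpha_Q\in A_Q(i,\xi)$ with $V_Y\alpha^\circ=\beta=V_Y\alpha_Q$. By Lemma~\ref{lemprim}(ii) we have $\alpha^\circ-\alpha_Q=\dd\psi_Q$ with $\psi_Q\in G_Q$. Make these choices on a basis of $A(i,\xi/p)$ and extend them $p$-linearly. This gives a $p$-linear map $A(i,\xi/p)\to B$, $\beta\mapsto(\psi_Q)_Q$. It suffices to show that $V_Y^{n-1}\beta\in V_Y^nA(i,\xi)$ for every $\beta$ in its kernel.

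For such a $\beta$, write $\psi_Q=\psi^\circ+\lambda_Q+\mu_Q$ with $\psi^\circ\in G^\circ$, $\lambda_Q\in Z_Q$ and $\mu_Q\in T_Q$. Each $(\tau-1)^a\om$ lies in $A(i,\xi)$ and is killed by $V_Y^n$. Applying Lemma~\ref{lemdiff} to each of them and adding the results, we find $\om'\in H^0(Y^\circ,\Om^1_Y)$ with $V_Y^n\om'=0$ and $\om'-\dd\mu_Q\in A_Q(i,\xi)$ for all $Q$. Put $\alpha:=\alpha^\circ-\dd\psi^\circ-\om'$. At each $Q\in S$ we have
$$\alpha=\alpha_Q+\dd\lambda_Q+(\dd\mu_Q-\om')\in A_Q(i,\xi).$$
So $\alpha\in A(i,\xi)$, and $V_Y^n\alpha=V_Y^{n-1}\beta$.

\emph{Step 2: proof of (i).} Filter $B$ by the images of the tuples of depth at least $s$, and let $B_s$ be the graded pieces, for $i\leq s\leq p-1$. Taking $s$-th coefficients presents $B_s$ as a quotient of $\bigoplus_QK_Q$. The subspace $\cO(X^\circ)$ maps to zero, because of $G^\circ$. The function $\langle\zeta,(\tau-1)^{s-i}\om\rangle\in T_Q$ has depth at least $s$, and its $s$-th coefficient is a non-zero constant times $\langle\zeta,\om_i\rangle$. So every element of $K_Q$ of order at least $\ord_Q\om_i$ maps to zero as well. Therefore $B_s$ is a quotient of
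$$H^1(X,\cO_X(D)),\qquad\text{where } D:=-\sum_{Q\in S}\ord_Q(\om_i)\,Q.$$
By Serre duality, the dual of this space is $H^0(X,\Om_X^1(-D))$. As $\om_i$ is non-zero and regular on $X^\circ$, multiplication by $\om_i$ embeds the latter into $H^0(X,(\Om_X^1)^{\otimes2})$. Hence
\begin{equation}\label{eqquad}
\dim B_s\leq\dim H^0(X,\Om_X^1(-D))\leq3g_X,
\end{equation}
and (i) follows.

\emph{Step 3: proof of (ii).} We show that each $B_s$ is zero. Call a pair $(Q,b)\in S\times\Z$ \emph{admissible} if $b\equiv-d_Q\bmod p$ and $b\geq-\xi d_Q$. Put $m:=p-s$, so that $1\leq m\leq p-1$ because $s\geq i\geq1$. For an admissible pair, the function
$$\phi:=t_Q^{b+d_Q}\big(y_Q^{pm}-y_Q^m\big)=t_Q^{b+d_Q}\big((y_Q+t_Q^{-d_Q})^m-y_Q^m\big)$$
has depth $s$ and leading coefficient $mt_Q^b$. Since $t_Q^{b+d_Q}$ is a $p$-th power, we have
$$\dd\phi=-md_Q\,t_Q^{b-1}y_Q^{p-1-s}\,\dd t_Q\in A_Q(i,\xi).$$
So $\phi\in Z_Q$, and $t_Q^b\in K_Q$ maps to zero in $B_s$.

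Suppose $B_s\neq0$. By duality there is a non-zero $\theta\in H^0(X,\Om_X^1(-D))$ with
\begin{equation}\label{eqres}
\Res_Q(t_Q^b\theta)=0\qquad\text{for every admissible }(Q,b).
\end{equation}
The divisor $D$ is defined over $k_0$. By \eqref{eqquad}, we can scale $\theta$ so that it is defined over a field $k_1$ of transcendence degree less than $3g_X$ over $k_0$. Its expansion in $u_Q$ then has coefficients in $k_1$. Let $\theta_Q$ be the first non-zero one.

Consider an admissible pair with $j:=-b-\ord_Q\theta\geq1$. If $j=1$, the residue in \eqref{eqres} is $c_{Q,1}^b\theta_Q\neq0$, which is impossible. So $j\geq2$, and
$$\Res_Q(t_Q^b\theta)\in b\,c_{Q,1}^{b-1}\theta_Q\,c_{Q,j}+k_1(c_{Q,1},\ldots,c_{Q,j-1}).$$
As $p\nmid b$, we conclude that $c_{Q,j}\in k_1(c_{Q,1},\ldots,c_{Q,j-1})$. The $c_{Q,j}$ are algebraically independent over $k_0$, so this happens for fewer than $3g_X$ pairs $(Q,j)$.

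On the other hand, for each $Q$ the integer $b$ runs over one residue class modulo $p$ in the range $-\lfloor\xi d_Q\rfloor\leq b<-\ord_Q\theta$. Since $\sum_{Q\in S}\ord_Q\theta\leq2g_X$, the number of pairs is at least
$$\sum_{Q\in S}\frac{\lfloor\xi d_Q\rfloor-\ord_Q\theta-(p-1)}{p}\geq\frac{N(\xi)-2g_X-(p-1)r}{p}\geq3g_X.$$
This contradiction proves (ii).
\end{proof}

\section{Covers of nodal curves}\label{sec4}

For a nodal curve $Z$, let $a_Z^n$ be the dimension of the kernel of $F^n$ on $H^1(Z,\cO_Z)$, where $F$ is Frobenius. For smooth $Z$ this agrees with the earlier definition, by Serre duality. Pullback to the normalization is surjective on $H^1$. Its kernel is the cohomology of the dual graph, on which $F$ is bijective. So $a_Z^n$ is the sum of the $n$-th $a$-numbers of the components of the normalization.

Let $R$ be a power series ring in finitely many variables over $k$, with maximal ideal $\fm$. For a flat projective family $\mathcal Z$ of nodal curves over $R$, the module $H^1(\mathcal Z,\cO)$ is free and its formation commutes with base change. In particular, the $n$-th $a$-number of the fibers is upper semicontinuous. Moreover $F-1$ is bijective on $\fm H^1(\mathcal Z,\cO)$, since $F$ is topologically nilpotent there.

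The next lemma is a standard lifting result; compare the patching arguments in \cite{BP}. We include a proof.

\begin{lemma}\label{lemlift}
Let $\cX$ be a flat projective family of nodal curves over $R$ with special fiber $X_0$. Let $\sigma_1,\ldots,\sigma_r$ be sections through distinct smooth points $Q_1,\ldots,Q_r$ of $X_0$. Let $Y_0\to X_0$ be a $\Z/p\Z$-cover with break $d_j$ at $Q_j$ that is \'etale elsewhere. Then it lifts to a $\Z/p\Z$-cover $\cY\to\cX$ of families of nodal curves which, in every fiber, has break $d_j$ at $\sigma_j$ and is \'etale elsewhere.
\end{lemma}

\begin{proof}
Cover $\cX$ by two affine opens $W_1$ and $W_2$ such that $W_1$ contains the $\sigma_j$ and $W_2$ misses them. One can take the complements of two disjoint ample divisors made up of sections. On the special fiber of $W_l$ the cover has an equation $y_l^p-y_l=\bar f_l$. Here $\bar f_2$ is regular, and $\bar f_1$ can be chosen regular except for a pole of order $d_j$ at each $Q_j$. On the overlap, $\bar f_1-\bar f_2=\bar\phi^p-\bar\phi$ for a regular function $\bar\phi$.

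Choose lifts $f_1\in H^0(W_1,\cO(\sum d_j\sigma_j))$, $f_2\in\cO(W_2)$ and $\phi\in\cO(W_1\cap W_2)$. Then
$$w:=f_1-f_2-(\phi^p-\phi)\in\fm\,\cO(W_1\cap W_2).$$
As $F-1$ is bijective on $\fm H^1(\cX,\cO)$, we can change the lift $\phi$ so that $w$ is a \v Cech coboundary. As $H^1(\cX,\cO)$ is flat over $R$, we then have $w=w_1-w_2$ with $w_l\in\fm\,\cO(W_l)$. After replacing $f_l$ by $f_l-w_l$, the equations $y_l^p-y_l=f_l$ glue to an \'etale cover of $\cX\setminus\bigcup\sigma_j$. Extend it over the sections by normalization.

\'Etale locally along $\sigma_j$ we have $f_1=t^{-d_j}$ for a local equation $t$ of $\sigma_j$, because $p\nmid d_j$. So there the extension is the base change to $R$ of the smooth model of $y^p-y=t^{-d_j}$.
\end{proof}

\begin{remark}\label{rmkspec}
An Artin-Schreier cover over an algebraically closed extension of $k$ spreads out to a family over an integral $k$-variety. After shrinking the variety, the breaks and all higher $a$-numbers of both curves are constant, since only finitely many $n$ matter. A closed fiber is then a cover over $k$ with the same invariants. If the base curve, or the base curve together with the branch locus, is defined over $k$, it can be kept fixed. So it suffices to construct our covers over extensions of $k$.
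\end{remark}

\section{Bounds}\label{sec5}

\subsection{The lower bound}
We prove Theorem~\ref{thmmain}(i) with an extra term that reflects the base curve. Taking $e_0=0$ and dropping that term gives $a_Y^n\geq L^n(\bd)$.

\begin{theorem}\label{thmlower}
Let $Y\to X$ be an Artin-Schreier cover, and let $\ell\geq0$ be an integer with $p^\ell\geq d_Q$ for all $Q\in S$. Let $e_0,\ldots,e_{p-1}$ be non-negative integers with sum $n$, and define $\xi_i$ by \eqref{eqxi}. Then
$$a_Y^n\geq\sum_{i=1}^{p-1}\big(N(i/p)-N(\xi_i)\big)+a_X^{e_0}+\sum_{i=1}^{p-1}a_X^{\max\{e_i-\ell,\,0\}}.$$
\end{theorem}

\begin{proof}
Put $\eta_0:=0$ and $\eta_i:=\xi_{i-1}+1/p$ for $1\leq i\leq p$. For $i\leq p-1$ we have $\xi_i=\eta_i/p^{e_i}$ and $\eta_i\leq i/p<1$. Let $\delta_i$ be the codimension of $V_X^{e_i}H(\eta_i)$ in $H(\xi_i)$.

By Lemma~\ref{lemA}, the space $V_Y^{e_i}A(i,\eta_i)$ lies in $A(i,\xi_i)$. Its image in $H(\xi_i)$ is $V_X^{e_i}H(\eta_i)$, so it has a subspace of codimension $h(\xi_i)-\delta_i$ contained in $A(i+1,\eta_{i+1})$. Hence for $m\geq e_i$ we have
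$$\rho_m(i,\eta_i)\leq h(\xi_i)-\delta_i+\rho_{m-e_i}(i+1,\eta_{i+1}).$$
Chaining these inequalities gives $\rho_n(0,0)\leq\sum_{i=0}^{p-1}(h(\xi_i)-\delta_i)$. By Lemma~\ref{lemA}(iii),
$$a_Y^n\geq\sum_{i=1}^{p-1}\big(N(i/p)-N(\xi_i)\big)+\sum_{i=0}^{p-1}\delta_i.$$
Finally, $\delta_0=a_X^{e_0}$. If $i\geq1$ and $e_i\geq\ell$, then $V_X^\ell H(\eta_i)\subseteq H(\eta_i/p^\ell)=H(0)=H(\xi_i)$, so $\delta_i\geq a_X^{e_i-\ell}$.
\end{proof}

\begin{corollary}\label{corstable}
With $\ell$ as above, suppose that $a_X^\nu=g_X-s_X$. Then $a_Y^n=g_Y-s_Y$ for all $n\geq p\nu+(p-1)\ell$.
\end{corollary}

\begin{proof}
Take $e_0=\nu$ and $e_i=\nu+\ell$ for $i\geq1$. Then every $N(\xi_i)$ vanishes. Since $\sum_{i=1}^{p-1}\lfloor id_Q/p\rfloor=(p-1)(d_Q-1)/2$, the bound of Theorem~\ref{thmlower} equals \eqref{eqgs}.
\end{proof}

\subsection{Sharpness of the lower bound}

\begin{lemma}\label{lemgrowth}
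For $n\geq1$ we have $L^n(\bd)\geq L^{n-1}(\bd)+\frac12N(p^{-n})$.
\end{lemma}

\begin{proof}
Take $e_1,\ldots,e_{p-1}$ that realize $L^{n-1}(\bd)$, and note that $\xi:=\xi_{p-1}\geq p^{-n}$. Increasing $e_{p-1}$ by one increases the sum in \eqref{eqL} by $N(\xi)-N(\xi/p)\geq(1-1/p)N(\xi)$.
\end{proof}

\begin{proposition}\label{propgeneric}
Suppose that $g_X=0$ or that $\sum_Qd_Q\geq p^{n+1}(r+6g_X)$. Then the generic cover of $X$ with breaks $\bd$ has $a_Y^n=L^n(\bd)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thmlower} it suffices to show that $a_Y^n\leq L^n(\bd)$. The hypothesis for $n$ implies the one for $n-1$, so we use induction on $n$, the case $n=0$ being trivial. If $g_X>0$, the hypothesis gives
\begin{equation}\label{eqlarge}
N(p^{-n})\geq(p-1)r+6pg_X.
\end{equation}

Suppose first that $V_Y^n$ kills an element of $A(0,0)$ of depth $0$. By Lemma~\ref{lemA}(iii), Proposition~\ref{propkey}(i) and Lemma~\ref{lemgrowth},
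$$a_Y^n\leq a_Y^{n-1}+3pg_X=L^{n-1}(\bd)+3pg_X\leq L^n(\bd).$$

Otherwise $V_Y^n$ has the same kernel on $A(0,0)$ as on $A(1,1/p)$, so $\rho_n(0,0)=h(0)+\rho_n(1,1/p)$. Starting from $(m,i,\xi)=(n,1,1/p)$, we apply the following two moves until $i=p$.
\begin{enumerate}
\item[(a)] Suppose $V_Y^m$ kills an element of $A(i,\xi)$ of depth exactly $i$. Then $m\geq1$, and we pass to $(m-1,i,\xi/p)$. So far $\xi$ has been divided by $p$ at most $n-1$ times, so $\xi\geq p^{-n}$. Proposition~\ref{propkey} gives
$$\rho_m(i,\xi)=\rho_{m-1}(i,\xi/p),$$
by part (i) if $g_X=0$, and by part (ii) and \eqref{eqlarge} if $g_X>0$.
\item[(b)] If there is no such element, we pass to $(m,i+1,\xi+1/p)$. The kernel of $V_Y^m$ does not change, so Lemma~\ref{lemA}(i) gives
$$\rho_m(i,\xi)=h(\xi)+\rho_m(i+1,\xi+1/p).$$
\end{enumerate}
Let $e_i$ be the number of moves (a) made at index $i$. Then $n':=\sum e_i\leq n$, and the move (b) at index $i$ is made with $\xi$ equal to the number $\xi_i$ of \eqref{eqxi}. Hence $\rho_n(0,0)=\sum_{i=0}^{p-1}h(\xi_i)$, and
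\[
a_Y^n=\sum_{i=1}^{p-1}\big(N(i/p)-N(\xi_i)\big)\leq L^{n'}(\bd)\leq L^n(\bd).\qedhere
\]
\end{proof}

\begin{theorem}\label{thmsharp}
Let $X$ be a curve over $k$ and let $\bd$ be an $r$-tuple of positive integers prime to $p$.
\begin{enumerate}
\item[(i)] There is a cover $Y\to X$ with breaks $\bd$ such that $L^n(\bd)\leq a_Y^n\leq L^n(\bd)+pa_X^n$ for all $n$. If $X$ is ordinary, it has $a_Y^n=L^n(\bd)$ for all $n$.
\item[(ii)] If $\sum_Qd_Q\geq p^{n+1}(r+6g_X)$, there is a cover $Y\to X$ with breaks $\bd$ such that $a_Y^m=L^m(\bd)$ for all $m\leq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{propgeneric} and Remark~\ref{rmkspec} give (ii). They also give a cover $Y'\to\PP^1$ over $k$ with breaks $\bd$ and $a_{Y'}^n=L^n(\bd)$ for all $n$.

For (i), let $\cX$ be the blow-up of $X\times\Spec k[\![\epsilon]\!]$ at a closed point. Its special fiber $X_0$ consists of $X$ and $\PP^1$ meeting in a node. Place $Y'$ over $\PP^1$ so that the node is not a branch point, and glue it equivariantly to the trivial cover of $X$. The resulting cover $Y_0\to X_0$ has $a_{Y_0}^n=L^n(\bd)+pa_X^n$. Choose sections through the branch points and apply Lemma~\ref{lemlift}. The geometric generic fiber is a cover of $X$ with breaks $\bd$, and by semicontinuity its $n$-th $a$-number is at most $a_{Y_0}^n$. Now apply Remark~\ref{rmkspec} and Theorem~\ref{thmlower}.
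\end{proof}

\begin{remark}
The rational functions $f$ on $\PP^1$ with $r$ poles of orders $\bd$ form an irreducible family. By semicontinuity, $y^p-y=f$ attains all the bounds $L^n(\bd)$ for $f$ in a dense open subset.

Theorem~\ref{thmsharp} does not prescribe the branch points. Given distinct $Q_1,\ldots,Q_r\in X(k)$, one can instead blow up each $Q_j$, use the constant sections, and place an optimal cover with the single break $d_j$ on the $j$-th exceptional line. This gives a cover branched at the given points with $a_Y^n\leq\sum_jL^n(d_j)+pa_X^n$. So for ordinary $X$ the branch points can be prescribed whenever $L^n(\bd)=\sum_jL^n(d_j)$, for instance when all breaks are equal.
\end{remark}

\subsection{Sharpness of the upper bound}

\begin{theorem}\label{thmupper}
For every curve $C$ and every tuple $\bd=(d_1,\ldots,d_r)$ of positive integers prime to $p$, there is an Artin-Schreier cover $Y\to X$ with breaks $\bd$ such that $a_X^n=a_C^n$ and $a_Y^n=pa_X^n+\sum_jU^n(d_j)$ for all $n$.
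\end{theorem}

\begin{proof}
Let $Y_j\to\PP^1$ be the cover $y^p-y=t^{d_j}$, which has $p$-rank zero. Put
$$\gamma:=g_C-s_C,\qquad\gamma':=p\gamma+\sum_jg_{Y_j},\qquad c:=\gamma^2+\gamma'^2.$$
Form a stable curve $X_0$ by attaching $r$ projective lines to $C$, each at $c+3$ points different from $\infty$. Glue the $Y_j$ equivariantly to the trivial cover of $C$. This gives a cover $Y_0\to X_0$ with $a_{X_0}^n=a_C^n$ and $a_{Y_0}^n=pa_C^n+\sum_jU^n(d_j)$.

By \cite[\S1]{DM}, the curve $X_0$ has a projective deformation $\cX$ over a power series ring $R$, with one variable $\epsilon_P$ for each node $P$, whose local equation at $P$ is $uv=\epsilon_P$. Choose sections through the branch points and lift the cover to $\cY\to\cX$ by Lemma~\ref{lemlift}.

The part of $H^1(Y_0,\cO)$ on which $F$ is bijective has codimension $\gamma'$ and has a basis of $F$-fixed vectors. These lift to $F$-fixed vectors of $H^1(\cY,\cO)$, because $F-1$ is bijective on $\fm H^1(\cY,\cO)$. The quotient by their span is free of rank $\gamma'$. Let $M'$ be a matrix of $F$ on this quotient. The higher $a$-numbers of a geometric fiber of $\cY$ are determined by the value of $M'$ there. In the same way $\cX$ gives a square matrix $M$ of size $\gamma$.

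Let $M(0)$ and $M'(0)$ be the constant terms of these matrices. Let $\mathfrak p$ be a minimal prime of the ideal generated by the $c$ entries of $M-M(0)$ and $M'-M'(0)$. The geometric fibers of $\cX$ and $\cY$ at $\mathfrak p$ have the same higher $a$-numbers as $X_0$ and $Y_0$. By Krull's height theorem $\mathfrak p$ has height at most $c$, so it contains at most $c$ of the variables $\epsilon_P$.

The dual graph of the geometric fiber of $\cX$ at $\mathfrak p$ is obtained from that of $X_0$ by contracting the edges $P$ with $\epsilon_P\notin\mathfrak p$. Each line is joined to $C$ by at least one such edge, so this fiber is irreducible. Normalizing both fibers gives an Artin-Schreier cover of smooth connected curves with breaks $\bd$, and does not change the higher $a$-numbers. Remark~\ref{rmkspec} finishes the proof.
\end{proof}

\section{Examples}\label{sec6}

For $p=2$ the maximum in \eqref{eqL} has a single term, and $L^n(\bd)$ is the value found in \cite{Groen}. For $p=3$ it reads
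\begin{equation}\label{eqp3}
L^n(\bd)=\sum_{Q\in S}(d_Q-1)-\min_{e_1+e_2=n}\sum_{Q\in S}\left(\left\lfloor\frac{d_Q}{3^{e_1+1}}\right\rfloor+\left\lfloor\frac{d_Q}{3^{e_2+1}}+\frac{d_Q}{3^{n+1}}\right\rfloor\right).
\end{equation}

\begin{example}
Take $p=3$ and a cover of $\PP^1$ with a single break $d=100$, so that $g_Y=99$. The first and last rows below are from \cite[Example 7.1]{Groen}, where it is asked whether the first row is attained. The middle row shows that it is attained only for $n=1$ in this range. One curve attains the whole middle row.
\begin{center}
\medskip
\begin{tabular}{l|cccccccc}
$n$&1&2&3&4&5&6&7&8\\\hline
lower bound in \cite{Groen}&44&59&64&66&67&68&69&70\\
$L^n(100)$&44&74&84&92&95&97&98&99\\
$U^n(100)$&55&82&93&98&99&99&99&99
\end{tabular}
\medskip
\end{center}
\end{example}

\begin{example}
Take $p=7$, $d=4$ and $n=2$. Theorem~\ref{thmGroen} gives $a_Y^2\geq6$. The choice $e_2=e_4=1$ gives
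$$(\xi_1,\ldots,\xi_6)=\left(\tfrac17,\tfrac2{49},\tfrac9{49},\tfrac{16}{343},\tfrac{65}{343},\tfrac{114}{343}\right),$$
so $a_Y^2\geq9-1=8$. This is the minimum that is found by direct computation in \cite[Example 7.2]{Groen}.
\end{example}

\begin{example}\label{egnonadd}
Take $p=3$ and $n=3$. For $e_1=0,1,2,3$, the sum of the two floors in \eqref{eqp3} takes the values $5,1,2,5$ when $d_Q=17$, and $7,3,2,7$ when $d_Q=22$. Hence
$$L^3(17)=15,\qquad L^3(22)=19,\qquad L^3(17,22)=33.$$
So a general cover of $\PP^1$ with breaks $17$ and $22$ has $a_Y^3=33$, which is less than the sum of the minima for the two breaks taken separately.
\end{example}

\end{document}
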